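\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage[breaklinks=true]{hyperref}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathfrak{J}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\begin{document}

\title[A short proof of the weight-formula]{A short proof of the Khare--Teja weight-formula\\ for highest weight modules}
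\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a highest weight module over a complex Kac--Moody algebra. Khare and Teja expressed the weights of $V$ as a union of weight-sets of parabolic Verma modules, indexed by the sets of nodes that meet every ``hole'' of $V$. We give a short, self-contained proof of their formula, in its full generality. Both inclusions follow from one comparison: of two modules with the same highest weight, the one with fewer holes has more weights. We prove this by an induction in which the two modules stay fixed, using only the defining relations and $\mathfrak{sl}_2$-theory. The integrable slice decomposition and the description of the weights of integrable modules are not needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a generalized Cartan matrix $(a_{ij})_{i,j\in I}$, not necessarily symmetrizable, and a realization $\h$ of it over $\mathbb{C}$. The simple roots $\Pi=\{\alpha_i : i\in I\}$ and the simple coroots $\alpha_i^\vee$ satisfy $\langle\alpha_j,\alpha_i^\vee\rangle=a_{ij}$. Consider the Lie algebra generated by $\h$ and the $e_i,f_i$ subject to the Chevalley--Serre relations. In this paper $\g$ is its quotient by any ideal meeting $\h$ trivially, and $U\g$ is the enveloping algebra of $\g$.

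For $\lambda\in\h^*$, let $M(\lambda)$ be the Verma module and $L(\lambda)$ its simple quotient. A module of highest weight $\lambda$ is a nonzero quotient $V$ of $M(\lambda)$. Its weight spaces are written $V_\mu$, and $\wt V:=\{\mu : V_\mu\neq 0\}$. The support of $\gamma=\sum_i b_i\alpha_i$ is $\supp\gamma:=\{i : b_i\neq0\}$, and its height is $\sum_i b_i$.

\subsection{Weights}

The weights of integrable highest weight modules are classical \cite[\S11.2]{Kac}. For other modules, the known answers are phrased using parabolic Verma modules.

\begin{defn}
For $\lambda\in\h^*$, put $J_\lambda:=\{i\in I : \langle\lambda,\alpha_i^\vee\rangle\in\Z_{\geq0}\}$. The \emph{parabolic Verma module} attached to $J\subseteq J_\lambda$ is
\begin{equation}\label{Epvm}
M(\lambda,J):=M(\lambda)\Big/\sum_{j\in J}U\g\cdot f_j^{\langle\lambda,\alpha_j^\vee\rangle+1}M(\lambda)_\lambda .
\end{equation}
\end{defn}

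This is the usual presentation of the module parabolically induced from the maximal integrable module of highest weight $\lambda$ over the Levi subalgebra of $J$. Khare \cite{Kh} in finite type, and Dhillon and Khare \cite{DK} in general, proved that
\begin{equation}\label{EDK}
\wt L(\lambda)=\wt M(\lambda,J_\lambda).
\end{equation}
At the other extreme, Teja \cite{Teja} characterized the modules $V$ with $\wt V=\wt M(\lambda)$. Khare and Teja \cite{KT} found the weights of every highest weight module, and their theorem is our subject. Pal and Teja \cite{PT}, who quote the Kac--Moody case from \cite{KT}, have since obtained formulas for a class of modules over Borcherds--Kac--Moody algebras.

\subsection{Holes}

Call $H\subseteq I$ \emph{independent} if $a_{hk}=0$ for all distinct $h,k\in H$. The $f_h$ with $h\in H$ then commute. Products over $H=\emptyset$ equal $1$.

\begin{defn}[\cite{KT}]
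Let $V$ have highest weight $\lambda$. A \emph{hole} of $V$ is an independent set $H\subseteq J_\lambda$ such that $V_\lambda$ is killed by
\[
\mathbf{f}^{(\lambda)}_H:=\prod_{h\in H}f_h^{\langle\lambda,\alpha_h^\vee\rangle+1}.
\]
The set of holes of $V$ is denoted by $\HH_V$.
\end{defn}

Holes are nonempty, since $V\neq0$. An independent subset of $J_\lambda$ that contains a hole is again a hole. The basic example, discussed in \cite{DK,KT}, is the quotient $\mathbb{C}[f_1,f_2]/(f_1f_2)$ of $M(0)$ over $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$. Its one hole is $\{1,2\}$, and its weights form the two rays $\wt M(0,\{1\})$ and $\wt M(0,\{2\})$.

\section{Main results}

Our goal is a new proof of the following result.

\begin{utheorem}[Khare--Teja {\cite[Theorem A]{KT}}]\label{TA}
Let $\lambda\in\h^*$ and let $V$ be a $\g$-module of highest weight $\lambda$. Write $\JJ(V)$ for the family of subsets of $J_\lambda$ that meet every hole of $V$. Then
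\begin{equation}\label{Eweights}
\wt V=\bigcup_{J\in\JJ(V)}\wt M(\lambda,J).
\end{equation}
In particular, $\wt V=\wt M(\lambda)$ if $V$ has no holes.
\end{utheorem}

The right side of \eqref{Eweights} turns out to be the weight-set of a single highest weight module, which has the same holes as $V$. Both inclusions are therefore instances of the next statement.

\begin{utheorem}\label{TB}
Let $V$ and $V'$ be $\g$-modules of the same highest weight $\lambda$. If $\HH_{V'}\subseteq\HH_V$, then $\wt V\subseteq\wt V'$.
\end{utheorem}

Theorem~\ref{TB} is itself an immediate consequence of Theorem~\ref{TA}, so the statement is not new. Our contribution is to prove it first, and directly.

\begin{remark}[Comparison with the original proof]
The only earlier proof of Theorem~\ref{TA} that we know is in \cite[Section 3 and Appendix B]{KT}. It treats the two inclusions separately and has three main ingredients.
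\begin{enumerate}
\item Both inclusions use the integrable slice decomposition of $\wt M(\lambda,J)$. Its proof in \cite{DK} rests on the description of the weights of integrable modules by Weyl group orbits of non-degenerate dominant weights \cite[\S11.2]{Kac}.
\item The case without holes \cite{Teja} is proved beforehand, with a separate lemma for the nodes outside $J_\lambda$.
\item The inclusion $\subseteq$ is a five-step induction over all highest weights and modules. It passes to a submodule with a lower highest weight, and carries the holes there by an explicit computation with the Serre relations.
\end{enumerate}
The proof below has no counterpart of (1). The role of (2) is played by Proposition~\ref{Pshift}, which treats all nodes alike. In place of (3) is a short induction with $\lambda,V,V'$ fixed, which gives both inclusions. We quote only the PBW theorem and the finite-dimensional representation theory of $\mathfrak{sl}_2$.
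\end{remark}

\begin{remark}[Borrowed ideas]
Splitting a weight module according to whether root vectors act locally nilpotently or injectively is a standard technique, for which see Fernando \cite{Fe} and Mathieu \cite{Ma}. Lemma~\ref{Ltorsion}(a) is the usual Ore argument. The link between holes and the nilpotence of $\prod_{h\in H}f_h$, in Lemma~\ref{Ltorsion}(b), appears in finite type in \cite[Section 6]{KT}, where it serves to study subcategories of $\mathcal{O}$. In Proposition~\ref{Pshift}, the device of deleting the end of an edge with the smaller coefficient comes from the proof of Teja's theorem in \cite[Appendix B]{KT}. The stability of weight-sets under translations is also the theme of \cite{Teja}.
\end{remark}

\subsection*{Organization}
Section~\ref{SA} deduces Theorem~\ref{TA} from Theorem~\ref{TB}. Section~\ref{SB}, which does not depend on it, proves Theorem~\ref{TB}.

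\section{Theorem~\ref{TA}: The weight-formula, by comparing two modules}\label{SA}

\begin{proof}[Proof of Theorem~\ref{TA}, given Theorem~\ref{TB}]
We first find the holes of a parabolic Verma module. For $J\subseteq J_\lambda$ and independent $H\subseteq J_\lambda$,
\begin{equation}\label{Eholes}
H\in\HH_{M(\lambda,J)}\quad\Longleftrightarrow\quad H\cap J\neq\emptyset .
\end{equation}
The implication $\Leftarrow$ holds because the $f_h$ with $h\in H$ commute. For the converse, note that $f_j^{\langle\lambda,\alpha_j^\vee\rangle+1}M(\lambda)_\lambda$ is killed by every $e_i$. Hence $\supp(\lambda-\nu)$ meets $J$ for each weight $\nu$ of the submodule in \eqref{Epvm}. If $H\cap J=\emptyset$, the nonzero line $\mathbf{f}^{(\lambda)}_HM(\lambda)_\lambda$ therefore survives in $M(\lambda,J)$.

The family $\JJ(V)$ is nonempty, as it contains $J_\lambda$. Choose a highest weight vector $v_J\in M(\lambda,J)$ for each $J\in\JJ(V)$, and set
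\[
V':=U\g\cdot(v_J)_{J\in\JJ(V)}\ \subseteq\bigoplus_{J\in\JJ(V)}M(\lambda,J).
\]
This module has highest weight $\lambda$. It lies in the direct sum and projects onto each summand, so $\wt V'$ is the right side of \eqref{Eweights}.

By \eqref{Eholes}, an independent set $H\subseteq J_\lambda$ is a hole of $V'$ exactly when it meets every $J\in\JJ(V)$. Each hole of $V$ does so, by definition. If $H$ is not a hole of $V$, then it contains no hole of $V$, so $J_\lambda\setminus H$ is a member of $\JJ(V)$ that misses $H$. Thus $\HH_{V'}=\HH_V$, and Theorem~\ref{TB}, applied in both directions, gives $\wt V=\wt V'$.

Finally, if $V$ has no holes then $\emptyset\in\JJ(V)$, and the union is $\wt M(\lambda)$.
\end{proof}

\section{Theorem~\ref{TB}: Fewer holes give more weights}\label{SB}

\subsection{Two standard lemmas}

For a highest weight module $V$ and an independent set $H\subseteq I$, not necessarily contained in $J_\lambda$, define
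\[
f_H:=\prod_{h\in H}f_h,\qquad T_H(V):=\{x\in V : f_H^Nx=0\text{ for some }N\geq1\}.
\]

\begin{lemma}\label{Ltorsion}
Let $V$ have highest weight vector $v\in V_\lambda$, and let $H\subseteq I$ be independent.
\begin{itemize}
\item[(a)] $T_H(V)$ is a submodule, and each $f_h$ with $h\in H$ is injective on $V/T_H(V)$.
\item[(b)] $v\in T_H(V)$ if and only if $H\cap J_\lambda\in\HH_V$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $u$ be some $e_i$, some $f_i$, or an element of $\h$. The defining relations give $d\geq0$ with $(\ad f_h)^{d+1}u=0$ for all $h\in H$. On $U\g$, left multiplication by $f_h$ equals $\ad f_h+R_h$, where $R_h$ is right multiplication by $f_h$. For $h\in H$ all these operators commute, so the binomial theorem gives
\[
f_H^{N+d}\,u=\prod_{h\in H}(\ad f_h+R_h)^{N+d}(u)\ \in\ U\g\cdot f_H^N .
\]
Hence $u$ preserves $T_H(V)$. Next, if $f_hx\in T_H(V)$ for some $h\in H$, then $f_Hx\in T_H(V)$, and so $x\in T_H(V)$.

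(b) A large power of $f_H$ is a multiple of $\mathbf{f}^{(\lambda)}_{H\cap J_\lambda}$, which proves the ``if'' part. Conversely, suppose $v\in T_H(V)$, and choose a monomial $\prod_{h\in H}f_h^{n_h}$ of least degree that kills $v$. If $n_k>0$, applying $e_k$ gives
\[
n_k\bigl(\langle\lambda,\alpha_k^\vee\rangle+1-n_k\bigr)\,f_k^{n_k-1}\prod_{h\neq k}f_h^{n_h}\,v=0 .
\]
By minimality $n_k=\langle\lambda,\alpha_k^\vee\rangle+1$, and in particular $k\in J_\lambda$. So the monomial divides $\mathbf{f}^{(\lambda)}_{H\cap J_\lambda}$, which therefore kills $v$.
\end{proof}

\begin{lemma}\label{Lsl2}
Let $V$ be a highest weight module, $0\neq x\in V_\eta$, $i\in I$, and $n:=\langle\eta,\alpha_i^\vee\rangle$.
\begin{itemize}
\item[(a)] If a power of $f_i$ kills $x$, then $n\in\Z$ and $e_i^px\neq0$ for $p=\max(0,-n)$.
\item[(b)] If $n$ and $k$ are integers with $0\leq k\leq n$, then $f_i^kx\neq0$, so $\eta-k\alpha_i\in\wt V$.
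\end{itemize}
\end{lemma}

\begin{proof}
There is nothing to prove unless $x\in T_{\{i\}}(V)$. In that case every $e_i^bx$ lies in $T_{\{i\}}(V)$ by Lemma~\ref{Ltorsion}(a), and only finitely many of them are nonzero. The $\mathfrak{sl}_2$-module generated by $x$ is spanned by the $f_i^ae_i^bx$, so it is finite-dimensional. Both assertions are standard for such modules.
\end{proof}

\subsection{Translating weights}

The next result says that one independent set controls translation by a given $\gamma$. It matters that this set depends on $\gamma$ alone, and that the translation may start from weights other than the highest one.

\begin{prop}\label{Pshift}
For each $\gamma\in\Z_{\geq0}\Pi$ there is an independent set $H\subseteq\supp\gamma$ such that, for every highest weight module $V$, the set $X:=\wt\bigl(V/T_H(V)\bigr)$ satisfies $X-\gamma\subseteq X$. In particular,
\begin{equation}\label{Eshift}
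y\in V_\eta\setminus T_H(V)\quad\Longrightarrow\quad\eta-\gamma\in\wt V .
\end{equation}
\end{prop}

\begin{proof}
Write $\gamma=\sum_ib_i\alpha_i$ and induct on $|\supp\gamma|$. If $\supp\gamma$ is independent, take it to be $H$. Then $\prod_{h\in H}f_h^{b_h}$ is injective on $V/T_H(V)$ by Lemma~\ref{Ltorsion}(a), as required.

Otherwise choose adjacent nodes $i,j\in\supp\gamma$ with $b_i\leq b_j$, and put $\gamma':=\gamma-b_i\alpha_i$. Then
\[
-\langle\gamma',\alpha_i^\vee\rangle=\sum_{l\neq i}|a_{il}|\,b_l\ \geq\ b_j\ \geq\ b_i .
\]
Take the set $H$ that works for $\gamma'$, so that $X-\gamma'\subseteq X$, and let $\eta\in X$. If $\eta-b_i\alpha_i\in X$, then subtracting $\gamma'$ gives $\eta-\gamma\in X$. If not, then $f_i^{b_i}$ kills the $\eta$-weight space of $V/T_H(V)$. By Lemma~\ref{Lsl2}(a) for this quotient, $n:=\langle\eta,\alpha_i^\vee\rangle$ is an integer and $\eta+p\alpha_i\in X$, where $p=\max(0,-n)$. Hence $\nu:=\eta+p\alpha_i-\gamma'$ lies in $X$, and
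\[
\langle\nu,\alpha_i^\vee\rangle=|n|-\langle\gamma',\alpha_i^\vee\rangle\ \geq\ p+b_i .
\]
Now Lemma~\ref{Lsl2}(b) gives $\eta-\gamma=\nu-(p+b_i)\alpha_i\in X$.
\end{proof}

\begin{example}
For $\g=\mathfrak{sl}_3$ and $\gamma=b_1\alpha_1+b_2\alpha_2$ with $b_1\geq b_2>0$, one can take $H=\{1\}$. The inequality is needed. Indeed $f_1$ is injective on $M(0,\{2\})$, whose weights are the $-b_1\alpha_1-b_2\alpha_2$ with $b_1\geq b_2\geq0$.
\end{example}

\subsection{Proof of Theorem~\ref{TB}}

Let $v\in V$ and $v'\in V'$ be highest weight vectors. We show that each $\mu\in\wt V$ lies in $\wt V'$, by induction on the height $\ell$ of $\lambda-\mu$. The case $\ell=0$ is clear. For $\ell>0$, choose a nonzero vector of the form
\[
x=f_{i_1}f_{i_2}\cdots f_{i_\ell}\,v\ \in\ V_\mu .
\]
We cut this word at its first letter in $J_\mu=\{i\in I : \langle\mu,\alpha_i^\vee\rangle\in\Z_{\geq0}\}$. That is, let $r\in\{0,\dots,\ell\}$ be largest such that $i_1,\dots,i_r\notin J_\mu$. Put $\gamma:=\alpha_{i_1}+\dots+\alpha_{i_r}$, and let $H$ be the independent set that Proposition~\ref{Pshift} attaches to $\gamma$. Note that $H\cap J_\mu=\emptyset$.

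\medskip\noindent
\textit{Case 1: $x\in T_H(V)$.}
Say $f_H^Nx=0$. Applying the factors $f_h^N$ to $x$ one at a time, we find $h\in H$ and a monomial $F$ in the $f_k$ with $k\in H\setminus\{h\}$, such that $Fx\neq0$ and $f_h^NFx=0$. Since $H$ is independent, $F$ commutes with $e_h$ and $\alpha_h^\vee$. Apply Lemma~\ref{Lsl2}(a) to $Fx$. It shows that $p:=-\langle\mu,\alpha_h^\vee\rangle$ is an integer, positive because $h\notin J_\mu$, and that $Fe_h^px=e_h^pFx\neq0$. So $\mu+p\alpha_h$ lies in $\wt V$, and by induction in $\wt V'$. Its value on $\alpha_h^\vee$ is $p$, so $\mu\in\wt V'$ by Lemma~\ref{Lsl2}(b).

\medskip\noindent
\textit{Case 2: $x\notin T_H(V)$ and $r<\ell$.}
Let $j:=i_{r+1}\in J_\mu$, and write $x=f_{i_1}\cdots f_{i_r}f_j\,y$ with $y\in V_{\mu+\gamma+\alpha_j}$. Since $T_H(V)$ is a submodule, $y\notin T_H(V)$. By \eqref{Eshift}, $\mu+\alpha_j$ lies in $\wt V$, and by induction in $\wt V'$. Its value on $\alpha_j^\vee$ is an integer $\geq2$, so $\mu\in\wt V'$ by Lemma~\ref{Lsl2}(b).

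\medskip\noindent
\textit{Case 3: $x\notin T_H(V)$ and $r=\ell$.}
Now $\mu=\lambda-\gamma$, and $v\notin T_H(V)$ because $T_H(V)$ is a submodule. By Lemma~\ref{Ltorsion}(b), $H\cap J_\lambda$ is not a hole of $V$. By hypothesis it is then not a hole of $V'$, so $v'\notin T_H(V')$ by the same lemma. Applying \eqref{Eshift} to $v'\in V'$ gives $\mu\in\wt V'$. \qed

\subsection{Concluding remarks}

Since no earlier weight-formula was used, the argument also reproves the following known results.
\begin{enumerate}
\item Every singleton in $J_\lambda$ is a hole of both $L(\lambda)$ and $M(\lambda,J_\lambda)$. The two modules thus have the same holes, and Theorem~\ref{TB} gives the formula \eqref{EDK} of Khare and Dhillon--Khare.

\item The higher order Verma module $\mathbb{M}(\lambda,\HH_V)$ of \cite{KT} is the quotient of $M(\lambda)$ by the submodule generated by the lines $\mathbf{f}^{(\lambda)}_HM(\lambda)_\lambda$ with $H\in\HH_V$. Its holes include those of $V$ by construction, and it has no others because it surjects onto $V$. Hence $\wt V=\wt\mathbb{M}(\lambda,\HH_V)$, as in \cite{KT}.

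\item For a fixed generalized Cartan matrix, modules over the various algebras $\g$ are all modules over the one defined by the Chevalley--Serre relations alone, where Theorem~\ref{TB} compares them. So $\wt V$ depends only on the matrix, on $\lambda$, and on $\HH_V$.
\end{enumerate}

\end{document}
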